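\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Scholium}[Theorem]{Scholium}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\numberwithin{equation}{section}
\renewcommand{\qed}{\hspace*{\fill} $\Box$}
\newcommand{\demo}{{\sc Proof. \;\;}}
\newcommand{\complex}{{\mathbf C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Equations of decomposable forms]{Decomposable Forms Need Equations of Exponential Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

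\medskip
\parbox{12cm}{\small
By a theorem of Ruppert, the reducible forms of degree $d$ are the common
zeros of equations of degree $d^2-1$, each involving three variables.
We prove that to generate the ideal of this locus, or even to define it as
a scheme, the degree and the number of variables must both grow
exponentially with $d$. For products of two forms of odd degrees $a,b$, we
exhibit a minimal generator of degree exactly $\binom{a+b}{a}+1$.}
\medskip \medskip

Write $S_d$ for the space of complex forms of degree $d$ in $n$ variables.
For positive integers $a,b$ with sum $d$, let
\[ X_{a,b} = \{F \in \P S_d : F = GH \;\;
\text{with $\deg G = a$, $\deg H = b$}\}. \]
The union $X$ of these varieties is the locus of reducible forms. Its ideal
$I_X$ consists of polynomials in the coefficients of $F$, which we call the
\emph{equations} of $X$. There are two classical tasks:
\begin{itemize}
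\item[(I)] to find equations whose common zeros are the points of $X$;
\item[(II)] to find equations which generate $I_X$, or at least define $X$
as a scheme.
\end{itemize}
Besides its degree, an equation has a second measure of complexity. We say
that it has \emph{width} at most $\nu$ if it factors through a substitution
which replaces the $n$ variables by linear forms in at most $\nu$ new
variables.

The first task goes back to Noether \cite{Noether}, and has a very
economical solution. Ruppert \cite{Ruppert} cut out the reducible ternary
forms by determinants of degree $d^2-1$. Restriction to planes then gives
equations of degree $d^2-1$ and width three for every $n$; see Flavi,
Gesmundo, Oneto and Ventura \cite{FGOV}. Draisma's theorem \cite{Draisma}
shows that set-theoretic bounds independent of $n$ exist for all loci of
this kind.

The known cases of (II) suggest an equally economical answer. For quadrics,
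$I_X$ is generated by cubic minors. For ternary cubics, Chipalkatti
\cite{Chip} found that it is generated by thirty-five octics, those already
known to Salmon. Thus the degree is $d^2-1$ in both cases. In a neighbouring
problem, Hilbert cut out the powers of binary forms of degree $b$ by
equations of degree $b+1$. Abdesselam and Chipalkatti \cite{AC} showed that
these define the scheme, and Raicu, Sam, Weyman and Yang \cite{RSWY} have
recently proved that the ideal is generated in that degree.

We show that in general (II) is exponentially harder than (I).

\begin{MainTheorem} \label{thm.A}
Let $j$ be an odd positive integer, and put
\[ \nu = \begin{cases}
\binom{d-1}{j-1} & \text{if $d$ is even and $2j \le d$,} \\[3pt]
\binom{d-j-3}{j-1} & \text{if $d$ is odd and $2j+3 \le d$.}
\end{cases} \]
For all large $n$, the equations of degree at most $\nu$, together with
those of width at most $\nu$, do not define $X$ as a scheme. In particular,
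they do not generate $I_X$. When $d$ is even, it is enough that
$n \ge \binom{d}{j}+5$.
\end{MainTheorem}

For the best choice of $j$, the number $\nu$ is asymptotic to
$2^d/\sqrt{2\pi d}$ if $d$ is even. It is at least a constant times
$d^{-1}\bigl(\frac{1+\sqrt5}{2}\bigr)^d$ if $d$ is odd. Here are some values:
\[
\begin{tabular}{c|cccccc}
$d$     & 10  & 12  & 14   & 20    & 21  & 30 \\ \hline
$d^2-1$ & 99  & 143 & 195  & 399   & 440 & 899 \\
$\nu$   & 126 & 330 & 1716 & 75582 & 715 & 77558760
\end{tabular} \]
So for every even $d \ge 10$ and every odd $d \ge 21$, no system of
equations of Ruppert's degree defines the scheme $X$ in many variables.

For a single component with factors of odd degree, we can name a large
generator. When $d$ is even, let $D_k$ be Cayley's first hyperdeterminant
for forms of degree $d$ in $k$ variables. This is the invariant of degree
$k$ whose symbolic expression is the $d$-th power of one bracket of $k$
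letters. For $n>k$, we evaluate it after setting $n-k$ variables to zero.

\begin{MainTheorem} \label{thm.B}
Let $a,b$ be odd.
\begin{enumerate}
\item If $k = \binom{a+b}{a}+1$ and $n \ge k$, then $D_k$ is a minimal
generator of the ideal of $X_{a,b}$.
\item If $k = \frac12\binom{2b}{b}+1$ and $n \ge k$, then $D_k$ is a minimal
generator of the ideal of squares of forms of degree $b$.
\end{enumerate}
\end{MainTheorem}

For instance, squares of cubics need an equation of degree $11$, whereas
degree $4$ is enough for binary forms. Theorem \ref{thm.B} is a special case
of Theorem \ref{thm.Phi}, which covers many other shapes of decomposition.
Our last result shows that the growth does not depend on parity.

\begin{MainTheorem} \label{thm.C}
Let $3 \le a \le b$ and $d=a+b$. For all large $n$, the ideal of $X_{a,b}$
has a minimal generator of degree greater than
$\exp\bigl(a(a-2)/4d\bigr)$.
\end{MainTheorem}

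To our knowledge, no superpolynomial lower bound was known for any of these
ideals. We prove no upper bounds, and our results need many variables; they
do not address ternary forms of high degree.

The proofs use forms whose coefficients lie in an exterior algebra. We
construct such a form which satisfies every small equation, but not every
equation. The principle that odd variables detect features of equivariant
ideals which complex points miss is taken from Snowden \cite{Snowden}.
The expression of $D_k$ as a power in an exterior algebra is well known; see
Barvinok \cite{Barvinok} and Luque and Thibon \cite{LT}. That $D_k$
\emph{vanishes} on $X_{a,b}$ in Theorem \ref{thm.B} follows from the theorem
of Amanov and Yeliussizov \cite{AY} on odd partition rank. The new point
there is that it is not a consequence of any equations of lower degree.

Section 1 sets up the calculus of odd variables. Theorems \ref{thm.B},
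\ref{thm.A} and \ref{thm.C} are proved, in this order, in the three sections
which follow it.

\section{Preliminaries}

\subsection{Forms with Even Coefficients}
A \emph{superalgebra} will mean a ${\mathbf Z}/2$-graded
$\complex$-algebra in which even elements are central and odd elements
anticommute. Tensor products follow the sign rule. An odd element has square
zero. Hence if an ideal ${\mathfrak n}$ is generated by $N$ odd elements,
then
\begin{equation} {\mathfrak n}^{N+1}=0. \label{nilp} \end{equation}
The variables of our forms are always even.

The even elements of a superalgebra form a commutative ring. So a polynomial
$P$ on $S_d$ can be evaluated at a form $F$ with even coefficients, and
$P \mapsto P(F)$ is a ring homomorphism. Polynomial identities over
$\complex$ remain valid for such forms. For example, if $P$ vanishes on
$X_{a,b}$, then $P(GH)=0$ for all $G,H$ of degrees $a,b$ with even
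coefficients.

\subsection{Odd Linear Forms} \label{section.odd}
Let $y_\alpha$ be some of the variables. Let $\Lambda$ be the exterior
algebra on symbols $\xi_{i\alpha}$, where $1 \le i \le L$, and set
\[ \theta_i = \sum_\alpha \xi_{i\alpha}\, y_\alpha . \]
These linear forms anticommute and have square zero. For a subset
$B = \{i_1< \dots <i_e\}$ of $[L]=\{1,\dots,L\}$, write
\[ \theta_B = \theta_{i_1}\cdots\theta_{i_e}
 = \sum_{|\beta|=e} \theta_{B,\beta}\, y^\beta . \]
If $F = \sum F_\beta\, y^\beta$ is a complex form of degree $e=|B|$, define
\[ \br{F}_B = \sum_\beta \beta!\, F_\beta\, \theta_{B,\beta} \in \Lambda . \]

To see how these brackets behave under products, take further odd symbols
$\eta_1,\dots,\eta_L$, and define $\eta_B$ like $\theta_B$. Let $p$ be the
point with the even coordinates $p_\alpha = \sum_i \eta_i\, \xi_{i\alpha}$.

\begin{Lemma} \label{lemma.eval}
If $F$ has degree $e$, then
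$F(p) = \varepsilon_e \sum_{|B|=e} \br{F}_B\, \eta_B$, where the sign
$\varepsilon_e$ depends only on $e$.
\end{Lemma}
\demo We may assume $F = y^\beta = y_{\alpha_1}\cdots y_{\alpha_e}$. The
products $\eta_i\xi_{i\alpha}$ commute, so the part of $F(p)$ involving
$\eta_B$ is
\[ \sum_{\pi \in {\mathfrak S}_e}
(\eta_{i_1}\xi_{i_1\alpha_{\pi(1)}})\cdots
(\eta_{i_e}\xi_{i_e\alpha_{\pi(e)}})
= \varepsilon_e \sum_{\pi \in {\mathfrak S}_e}
\xi_{i_1\alpha_{\pi(1)}}\cdots\xi_{i_e\alpha_{\pi(e)}}\; \eta_B . \]
Each distinct rearrangement of the indices occurs $\beta!$ times, so the last
sum is $\beta!\,\theta_{B,\beta}$. \qed

\subsection{The Hyperdeterminant} \label{section.hyperdet}
Now let $L=m$ be even, and let the variables be $y_1,\dots,y_k$. Write
\[ \Theta = \theta_1\cdots\theta_m = \sum_\beta \Theta_\beta\, y^\beta,
\qquad \br{F} = \br{F}_{[m]} . \]
The form $\Theta$ has even coefficients. The top graded piece of $\Lambda$
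has degree $mk$, and is spanned by the product $\tau$ of all the generators.
For $F$ of degree $m$, define $D_k(F)$ by
\begin{equation} \br{F}^k = D_k(F)\, \tau . \label{defn.D} \end{equation}
Up to a nonzero constant this is Cayley's hyperdeterminant. We shall use
only the definition (\ref{defn.D}).

\begin{Lemma} \label{lemma.pos}
The element $D_k(\Theta)$ is a nonzero multiple of $\tau$.
\end{Lemma}
\demo Define integers $c(\beta_1,\dots,\beta_k)$ by
$\Theta_{\beta_1}\cdots\Theta_{\beta_k} = c(\beta_1,\dots,\beta_k)\,\tau$.
Then
\[ D_k(F) = \sum c(\beta_1,\dots,\beta_k)\; \beta_1!\cdots\beta_k!\;
F_{\beta_1}\cdots F_{\beta_k}, \]
and therefore
\[ D_k(\Theta) = \sum c(\beta_1,\dots,\beta_k)^2\;
\beta_1!\cdots\beta_k!\; \tau . \]
The coefficient of $y_\alpha^m$ in $\Theta$ is
$\xi_{1\alpha}\cdots\xi_{m\alpha}$. So $c=\pm1$ when the monomials
$y^{\beta_i}$ are $y_1^m,\dots,y_k^m$, and the sum is positive. \qed

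\subsection{Small Equations}
The next lemma is the source of the lower bounds in Theorems \ref{thm.A} and
\ref{thm.B}. In it, $\Theta=\theta_1\cdots\theta_m$ with $m$ even, and
$F_0,K$ are complex forms of degrees $d,\,d-m$.

\begin{Lemma} \label{lemma.small}
Let $\omega$ be an even nilpotent element of a superalgebra $\cS$, with
$\omega^\nu \neq 0$. Let $P$ be a polynomial on $S_d$ of degree at most
$\nu$, or of width at most $\nu$. If $P(F_0+\omega K\Theta)=0$ in
$\cS \otimes \Lambda$, then $P(F_0+K\Theta)=0$.
\end{Lemma}
\demo Expand $P(F_0+tK\Theta) = \sum_i t^i P_i$ with $P_i \in \Lambda$. We
claim that $P_i=0$ for $i>\nu$. This is clear if $\deg P \le \nu$. If $P$
factors through a substitution $\pi$ in at most $\nu$ variables, let
${\mathfrak n}$ be the ideal generated by the coefficients of
$\pi(\theta_1)$. The coefficients of $\pi(K\Theta)$ lie in ${\mathfrak n}$,
so $P_i \in {\mathfrak n}^i$, and the claim follows from (\ref{nilp}).

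Thus $\sum_{i \le \nu} \omega^i \otimes P_i=0$. As $\omega$ is nilpotent and
$\omega^\nu \ne 0$, the powers $1,\omega,\dots,\omega^\nu$ are linearly
independent. Hence every $P_i$ is zero. \qed

\section{The Loci $X_\Phi$}

Give symbols $g_1,\dots,g_l$ positive weights $d_1,\dots,d_l$. Let
$\Phi(g_1,\dots,g_l)$ be a nonzero weighted homogeneous polynomial of
\emph{even} degree $d$, and assume that each of its monomials involves a
symbol of odd weight. Let $X_\Phi \subseteq \P S_d$ be the closure of the
set of nonzero forms
\[ \Phi(G_1,\dots,G_l), \qquad G_i \in S_{d_i}. \]

Let $\cS$ be the free superalgebra on generators $s_{i,A}$, where
$A \subseteq [d]$ has $d_i$ elements and $s_{i,A}$ has the parity of $d_i$.
The elements $\gamma_i = \sum_A s_{i,A}\,\eta_A$ are even, and we define
$\omega_\Phi \in \cS$ by
\begin{equation}
\Phi(\gamma_1,\dots,\gamma_l) = \omega_\Phi\; \eta_1\cdots\eta_d .
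\label{defn.omega} \end{equation}
Then $\omega_\Phi$ is even. Each of its terms contains an odd generator, so
it is nilpotent. Let $\nu(\Phi)$ be the largest $\nu \ge 0$ such that
$\omega_\Phi^{\,\nu} \neq 0$.

\begin{Theorem} \label{thm.Phi}
Let $\nu=\nu(\Phi)$ and $n \ge \nu+1$. Then $D_{\nu+1}$ vanishes on
$X_\Phi$. It does not lie in the ideal generated by those equations of
$X_\Phi$ which have degree or width at most $\nu$. In particular, it is a
minimal generator of the ideal of $X_\Phi$.
\end{Theorem}

\demo Use \S\ref{section.hyperdet} with $m=d$ and $k=\nu+1$. We specialise
(\ref{defn.omega}) in two ways.

First let $F=\Phi(G_1,\dots,G_l)$, where the $G_i$ are complex forms in
$y_1,\dots,y_k$. Send $s_{i,A}$ to $\varepsilon_{d_i}\br{G_i}_A$. By Lemma
\ref{lemma.eval}, this sends $\gamma_i$ to $G_i(p)$, and hence
$\omega_\Phi$ to $\varepsilon_d\br{F}$. Since $\omega_\Phi^{\,k}=0$, we get
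$\br{F}^k=0$, that is, $D_k(F)=0$. Setting variables to zero preserves the
shape $\Phi(G_1,\dots,G_l)$, so $D_k$ vanishes on $X_\Phi$ for every
$n \ge k$.

Next send $\eta_i$ to $\theta_i$. Then $\gamma_i$ becomes a form $G_i$ of
degree $d_i$ with even coefficients in $\cS\otimes\Lambda$, and
$\Phi(G_1,\dots,G_l) = \omega_\Phi\Theta$. So
$P(\omega_\Phi\Theta)=0$ for every equation $P$ of $X_\Phi$. If $P$ has
degree or width at most $\nu$, then Lemma \ref{lemma.small}, with $F_0=0$
and $K=1$, gives $P(\Theta)=0$. The whole ideal generated by such equations
therefore vanishes at $\Theta$. But $D_k(\Theta) \neq 0$ by Lemma
\ref{lemma.pos}. \qed

\medskip
{\sc Proof of Theorem \ref{thm.B}. \;\;}
Let $\Phi=g_1g_2$ with odd weights $a,b$. Writing $A^c$ for the complement
of $A$ in $[d]$, we have
\[ \omega_\Phi = \sum_{|A|=a} \pm\, s_{1,A}\, s_{2,A^c}. \]
The summands commute, have square zero, and involve disjoint sets of
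generators. So $\nu(\Phi)$ is the number of summands, which is
$\binom{d}{a}$.

Now let $\Phi=g_1^2$ with odd weight $b$. The summands
$s_{1,A}\,\eta_A$ of $\gamma_1$ are even, so
\[ \omega_\Phi = 2\sum \pm\, s_{1,A}\, s_{1,A^c}, \]
the sum being over the unordered pairs $\{A,A^c\}$. For the same reason as
before, $\nu(\Phi)=\frac12\binom{2b}{b}$. \qed

\begin{Scholium} \rm
For a sum of $r$ products, each with factors of odd degrees $a,b$, the same
count gives $\nu(\Phi)=r\binom{d}{a}$. By contrast, for a product of $d$
linear forms there are only $d^2$ generators, and $\omega_\Phi$ has degree
$d$ in them, so $\nu(\Phi) \le d$. It is the presence of two factors of
large degree which makes $\nu(\Phi)$ exponential.
\end{Scholium}

\section{The Locus $X$}

Theorem \ref{thm.B} does not apply directly to $X$, because $\Theta$ is
itself reducible: it has the factor $\theta_1\theta_2$, whose coefficients
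are even. We shall instead use $\Theta$ to deform a complex form which lies
on at most two components of $X$.

Fix $j$ as in Theorem \ref{thm.A}, and put
\[ r = \begin{cases} 0 & \text{if $d$ is even,} \\
j+2 & \text{if $d$ is odd,} \end{cases} \qquad m=d-r. \]
In both cases $m$ is even, $m>j$, and $\nu=\binom{m-1}{j-1}$. We use three
groups of variables,
\[ x_1,x_2,x_3; \qquad y_0,y_1,\dots,y_k; \qquad z_1,\dots,z_c . \]
The numbers $k$ and $c$ will be fixed in Step I, and then $n$ may be any
integer with $n \ge k+c+4$.

\subsection{Step I: An Equation for $X_{j,d-j}$}

\begin{Proposition} \label{prop.Pj}
For suitable $k$ and $c$, there are a nonzero form $K$ of degree $r$ in the
$z$'s, and an equation $P_j$ of $X_{j,d-j}$, with the following properties.
\begin{enumerate}
\item $P_j$ involves only the coefficients of monomials which have degree
$r$ in the $z$'s and degree $m$ in $y_1,\dots,y_k$.
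\item $P_j(K\Psi)=D_k(\Psi)$ for every form $\Psi$ of degree $m$ in
$y_1,\dots,y_k$.
\end{enumerate}
If $d$ is even, we may take $c=0$ and $k=\binom{d}{j}+1$.
\end{Proposition}

\demo If $d$ is even, take $K=1$ and $P_j=D_k$, and use Theorem \ref{thm.B}.

Let $d$ be odd. Write $Z_e$ for the space of forms of degree $e$ in the
$z$'s, and choose $c>2^m r$. Consider the forms
\begin{equation}
\sum_A f_A\, f'_A \in Z_r, \qquad
f_A \in Z_{j-|A|}, \quad f'_A \in Z_{r-j+|A|},
\label{even.sum} \end{equation}
where $A$ runs over the subsets of $[m]$ of even size less than $j$. Since
$r>j$, every factor has degree between $1$ and $r-1$. So these forms depend
on at most $2^m \dim Z_{r-1}$ parameters, and this is less than
$\dim Z_r = \frac{c+r-1}{r}\dim Z_{r-1}$. They form a cone, so some nonzero
homogeneous polynomial $Q$ on $Z_r$ vanishes on all of them. Choose $K$ with
$Q(K) \neq 0$, and put
\[ N = 2^m \dim Z_j, \qquad k=(N+1)\deg Q. \]

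Take $\Lambda$, $\tau$ and $p$ as in \S\S\ref{section.odd}--\ref{section.hyperdet},
with $L=m$ and the variables $y_1,\dots,y_k$. Given $F \in S_d$, substitute
$p_\alpha$ for $y_\alpha$ when $1 \le \alpha \le k$, keep the $z$'s, and set
all other variables to zero. Let $\{F\}$ be the coefficient of
$\eta_1\cdots\eta_m$ in the result. It is a form of degree $r$ in the $z$'s,
with coefficients of degree $m$ in $\Lambda$. Hence
\[ Q(\{F\})^{N+1} = P(F)\,\tau \]
for a polynomial $P$ of degree $k$, which has property (1). By Lemma
\ref{lemma.eval}, $\{K\Psi\} = \pm K\br{\Psi}$, so
$P(K\Psi) = \pm\, Q(K)^{N+1} D_k(\Psi)$. Thus a multiple $P_j$ of $P$ has
property (2).

It remains to see that $P(F)=0$ when $F=F_1F_2$ with $\deg F_1=j$. Our
substitution turns $F_1$ and $F_2$ into $\sum_A u_A\eta_A$ and
$\sum_A v_A\eta_A$. Here $u_A$ and $v_A$ are forms in the $z$'s, of degrees
$j-|A|$ and $d-j-|A|$, whose coefficients have degree $|A|$ in $\Lambda$.
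Then
\[ \{F\} = \sum_{A \subseteq [m],\; |A| \le j} \pm\, u_A\, v_{A^c}. \]
The terms with $|A|$ even add up to a form of the shape (\ref{even.sum}),
all of whose factors have even coefficients. So $Q$ vanishes on their sum.
It follows that $Q(\{F\})$ lies in the ideal generated by the coefficients
of those $u_A$ for which $|A|$ is odd. These are at most $N$ odd elements,
so $Q(\{F\})^{N+1}=0$ by (\ref{nilp}). \qed

\subsection{Step II: A Point Satisfying the Small Equations}
Let $h=d-2j$. Choose irreducible forms $G,H$ in $x_1,x_2,x_3$ of degrees
$j,h$, not proportional to each other; if $h=0$, take $H=1$. From now on let
$\theta_i=\sum_{\alpha=0}^k \xi_{i\alpha}y_\alpha$ and
$\Theta=\theta_1\cdots\theta_m$. Define
\[ F_0 = G^2H, \qquad F_* = F_0 + K\Theta . \]
The coefficients of $F_*$ lie in the even part of $\Lambda$, which is a
local Artin ring, and $F_*$ reduces to $F_0$ modulo the maximal ideal.

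\begin{Proposition} \label{prop.hull}
If $P \in I_X$ has degree or width at most $\nu$, then $P(F_*)=0$.
\end{Proposition}

\demo Let $A$ run over the $j$-element subsets of $[m]$ which contain $1$.
There are $\nu$ of them. Introduce odd symbols $s_A,t_A$, and set
\[ u = \sum_A s_A\,\theta_A, \qquad v = K\sum_A t_A\,\theta_{A^c}. \]
Since $j$ and $m-j$ are odd, these forms have even coefficients. Their
degrees are $j$ and $d-j$. Each $\theta_A$ contains the factor $\theta_1$,
so $u^2=0$. Moreover $\theta_A\theta_{B^c}=0$ for distinct sets $A,B$ of the
same size, so
\[ uv = \omega K\Theta, \qquad \omega = \sum_A \pm\, s_A t_A . \]
Note that $\omega$ is nilpotent and $\omega^\nu \neq 0$.

Now we have the factorisation
\[ (G+u)\,(GH-Hu+v) = F_0 + Gv + \omega K\Theta . \]
Hence $P(F_0+Gv+\omega K\Theta)=0$. Give each $s_A$ weight $-1$, each $t_A$
weight $1$, and everything else weight $0$. Then $Gv$ has weight $1$ and
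$\omega$ has weight $0$. The part of weight zero of the last identity reads
$P(F_0+\omega K\Theta)=0$, and Lemma \ref{lemma.small} applies. \qed

\subsection{Step III: The Other Components}

\begin{Proposition} \label{prop.nonzero}
Some element of $I_X$ does not vanish at $F_*$.
\end{Proposition}

\demo We choose one equation for each of the varieties $X_{a,b}$, in such a
way that their product is nonzero at $F_*$.

For $X_{j,d-j}$, we take $P_j$. By Proposition \ref{prop.Pj} and Lemma
\ref{lemma.pos}, $P_j(F_*)$ is a nonzero multiple of the product of all the
$\xi_{i\alpha}$ with $\alpha \ge 1$.

If $F_0 \notin X_{a,b}$, we take an equation which does not vanish at $F_0$.
Its value at $F_*$ is a unit.

The divisors of $F_0$ are $1,G,G^2,H,GH,G^2H$. So the only remaining variety
is $Y=X_{h,2j}$, and it needs attention only if $h \neq 0$ and $h \neq j$.
Consider the multiplication map
\[ \P S_h \times \P S_{2j} \lra \P S_d , \]
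which is proper and has image $Y$. Its fibre over $F_0$ is the point
$(H,G^2)$; when $h=2j$ it also contains $(G^2,H)$, which gives the same
branch of $Y$. Since $H$ and $G^2$ are coprime, the differential at
$(H,G^2)$ is injective. So $Y$ is smooth at $F_0$, and its affine tangent
space there is $H S_{2j}+G^2S_h$. This space lies in the ideal
$(x_1,x_2,x_3)$.

Choose a monomial $z^\gamma$ whose coefficient $K_\gamma$ in $K$ is nonzero,
and let $f$ be the coordinate on $S_d$ given by the coefficient of
$z^\gamma y_0^m$. That monomial is not tangent to $Y$ at $F_0$. Hence $Y$ has
an equation $P_h$ with
\[ \lambda = \frac{\partial P_h}{\partial f}(F_0) \neq 0. \]
The torus which scales the variables other than the $x$'s preserves $Y$ and
fixes $F_0$. So we may replace $P_h$ by its component of the same weight as
$f$, without changing $\lambda$.

Every monomial occurring in $F_*$ either involves only the $x$'s, or does
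not involve them at all. For reasons of weight, the only terms of $P_h$
which survive at $F_*$ are thus of the form $f$ times a product of
coefficients of monomials in the $x$'s. Therefore
\[ P_h(F_*) = \lambda\, K_\gamma\; \xi_{10}\,\xi_{20}\cdots\xi_{m0}. \]
This shares no generator with $P_j(F_*)$, so the product of all the chosen
values is nonzero. \qed

\subsection{Step IV: Conclusion}
Let $J \subseteq I_X$ be the ideal generated by the equations of degree or
width at most $\nu$. Evaluation at $F_*$ extends to the local ring of $S_d$
at $F_0$. By Propositions \ref{prop.hull} and \ref{prop.nonzero}, it kills
$J$ but not $I_X$. So the two ideals differ in this local ring. As
$F_0 \neq 0$, the equations in $J$ do not define the projective scheme $X$.
For even $d$ we have used $k+4=\binom{d}{j}+5$ variables. This proves
Theorem \ref{thm.A}. \qed

\medskip
It remains to justify the estimates given in the introduction. For even $d$,
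let $j$ be whichever of $\frac d2$ and $\frac d2-1$ is odd. Then
\[ \nu=\frac{j}{d}\binom{d}{j} \sim \frac{2^d}{\sqrt{2\pi d}}. \]
For odd $d$, the available values of $\nu$ are the nonzero numbers
$\binom{d-4-i}{i}$ with $i$ even, and there are at most $d/4$ of them. The
sum of $\binom{d-4-i}{i}$ over all $i$ is the Fibonacci number
$\varphi_{d-3}$, and the alternating sum is $0$ or $\pm1$. So one of the
available values is at least $2(\varphi_{d-3}-1)/d$. Finally, the choice
$j=5$ gives $\nu \ge d^2-1$ for even $d \ge 10$ and for odd $d \ge 21$.

\begin{Scholium} \rm
The failure appears long before the number of variables is exponential. Fix
an odd $j$, and let $d$ be even and large. Then Theorem \ref{thm.A} requires
equations of degree of order at least $d^{\,j-1}$, in a number of variables
of order $d^{\,j}$.
\end{Scholium}

\begin{Problem} \rm
Is there, for each fixed $n$, a system of generators of $I_X$ of degree
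$O(d^2)$? For $n=3$, do Ruppert's equations define $X$ as a scheme?
\end{Problem}

\section{The Loci $X_{a,b}$}

We now prove Theorem \ref{thm.C}. When a factor has even degree, the single
form $\Theta$ no longer helps, and we use all products of $d$ forms out of a
larger supply. Keep the notation of \S\ref{section.odd}, with all $n$
variables as the $y$'s and with
\[ L=d+b+2. \]
The letters $B,B_1,B_2,\dots$ will denote $d$-element subsets of $[L]$.

For a homogeneous polynomial $P$ of degree $k$ on $S_d$, let $\widetilde P$
be the associated symmetric $k$-linear form, and put
\[ P[B_1,\dots,B_k] = \sum_{\beta_1,\dots,\beta_k}
\widetilde P(y^{\beta_1},\dots,y^{\beta_k})\;
\theta_{B_1,\beta_1}\cdots\theta_{B_k,\beta_k} \in \Lambda . \]
Let $J$ be the span of those $P$ for which all these elements vanish. If
$\ell$ is linear, then $(P\ell)[B_1,\dots,B_{k+1}]$ is a linear combination
of the products
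$P[B_1,\dots,\widehat{B_i},\dots,B_{k+1}]\;\ell[B_i]$. So $J$ is a
homogeneous ideal. Put
\[ \kappa = \exp\bigl(a(a-2)/4d\bigr). \]
It is enough to show that $J$ contains every equation of $X_{a,b}$ of degree
at most $\kappa$, but not every equation.

\subsection{Equations of Low Degree}
As is customary in polynomial identity testing, we evaluate at sparse
points. The following lemma makes these points decomposable.

\begin{Lemma} \label{lemma.split}
If $k \le \kappa$, then any sets $B_1,\dots,B_k$ admit partitions
$B_i=A_i \sqcup A_i'$, with $|A_i|=a$, such that $A_i$ meets $A'_l$ whenever
$i \neq l$.
\end{Lemma}

\demo Choose the $A_i$ independently and uniformly at random. Fix
$i \neq l$. Since $2d-L=a-2$, there is a set $C \subseteq B_i \cap B_l$ with
$a-2$ elements. For each $E \subseteq C$,
\[ \Pr(E \subseteq A_l) \le (a/d)^{|E|}, \qquad
\Pr(E \cap A_i=\varnothing) \le (b/d)^{|E|}. \]
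If $A_i$ misses $A'_l$, then $A_i \cap C \subseteq A_l$. So the probability
of this event is at most the expectation of
\[ (a/d)^{|A_i \cap C|} = \prod_{e \in C}
\Bigl(\frac ad + \frac bd\, {\mathbf 1}_{e \notin A_i}\Bigr). \]
Expanding the product, we bound the expectation by
\[ \Bigl(\frac ad+\frac{b^2}{d^2}\Bigr)^{a-2}
= \Bigl(1-\frac{ab}{d^2}\Bigr)^{a-2}
\le \exp\Bigl(-\frac{a(a-2)}{2d}\Bigr) = \kappa^{-2}. \]
There are fewer than $\kappa^2$ pairs $(i,l)$, so some choice works for all
of them. \qed

\medskip
Let $P$ be a homogeneous equation of $X_{a,b}$ of degree $k \le \kappa$, and
let $B_1,\dots,B_k$ be given. Partition them as in the lemma. Take free
symbols $s_i$ with the parity of $a$, and $t_i$ with the parity of $b$. The
forms
\[ u=\sum_i s_i\,\theta_{A_i}, \qquad v=\sum_i t_i\,\theta_{A'_i} \]
have even coefficients. All the cross terms in their product vanish, so
$uv=\sum_i \pm s_it_i\,\theta_{B_i}$. The coefficient of
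$s_1t_1\cdots s_kt_k$ in $P(uv)$ is $\pm k!\,P[B_1,\dots,B_k]$. Since
$P(uv)=0$, we conclude that $P \in J$.

\subsection{An Equation Outside $J$}
Put $M=\binom Ld$, $M_a=\binom La$ and $M_b=\binom Lb$. Then
\[ \frac{M}{M_b} = \frac{(d+1)(d+2)}{(b+1)(b+2)} \ge 1+\frac{2a}{b+2}. \]
The ratio $M_a/M_b$ equals $1$ if $a=b$, and is at most $(a+1)/(2b+2)$ if
$a<b$. In both cases it is at most $2a/(b+2)$. Hence
\begin{equation} M \ge M_a+M_b . \label{count} \end{equation}

Let $\cW$ be the free superalgebra on $M$ symbols $w_B$ with the parity of
$d$. Let $\cT$ be the free superalgebra on symbols $s_A$ and $t_{A'}$, with
the parities of $a$ and $b$, where $A$ and $A'$ run over the subsets of
$[L]$ of sizes $a$ and $b$. Define a homomorphism $\mu:\cW \lra \cT$ by
\[ \Bigl(\sum_A s_A\,\eta_A\Bigr)\Bigl(\sum_{A'} t_{A'}\,\eta_{A'}\Bigr)
= \sum_B \mu(w_B)\,\eta_B . \]
It is defined over ${\mathbf Q}$, and sends the piece $\cW_k$ of degree $k$
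into the piece $\cT_{k,k}$ of bidegree $(k,k)$.

The map $\mu$ is not injective. Indeed, if $a$ and $b$ are even, then
$\dim \cW_k$ and $\dim \cT_{k,k}$ are polynomials in $k$ of degrees $M-1$
and $M_a+M_b-2$, and (\ref{count}) applies. If $a$ or $b$ is odd, then
$\cT_{M,M}=0$ by (\ref{count}), while $\cW_M \neq 0$. So we can choose a
nonzero element
\[ Q=\sum q(B_1,\dots,B_k)\; w_{B_1}\cdots w_{B_k} \in \ker\mu, \]
where $q$ has rational values, and is symmetric or alternating according as
$d$ is even or odd. Assume from now on that $n \ge kd$.

Consider the tensor
\[ T = \sum q(B_1,\dots,B_k)\;
\theta_{B_1,\beta_1}\cdots\theta_{B_k,\beta_k}\;
y^{\beta_1}\otimes\dots\otimes y^{\beta_k}
= \sum_\sigma \sigma\, T_\sigma, \]
where $\sigma$ runs over a monomial basis of $\Lambda$. Each
$T_\sigma \in S_d^{\otimes k}$ is rational. It is also symmetric, because
the sign from permuting the arguments of $q$ cancels the sign from permuting
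the $\theta_{B_i,\beta_i}$.

We have $T \neq 0$. To see this, let $y^{\beta_1},\dots,y^{\beta_k}$ be
squarefree monomials in disjoint sets of variables. Then the products
$\theta_{B_1,\beta_1}\cdots\theta_{B_k,\beta_k}$ are nonzero, and for
different sequences $(B_1,\dots,B_k)$ they have no monomial in common. So
the coefficient of $y^{\beta_1}\otimes\dots\otimes y^{\beta_k}$ in $T$ is
nonzero. Fix $\sigma$ with $T_\sigma \neq 0$.

Give $S_d$ the bilinear form for which the monomials are orthogonal and
$(y^\beta,y^\beta)=\beta!$, and extend it to $S_d^{\otimes k}$. Define
\[ P(F) = (T_\sigma, F^{\otimes k}). \]
This is the coefficient of $\sigma$ in the element of $\Lambda$ obtained
from $Q$ by substituting $\br{F}_B$ for $w_B$. If $F=GH$ with degrees $a,b$,
then $F(p)=G(p)H(p)$. By Lemma \ref{lemma.eval}, the substitution then
factors through $\mu$, and so it kills $Q$. Thus $P$ is an equation of
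$X_{a,b}$.

On the other hand, $T_\sigma$ is symmetric, so $\widetilde P$ is given by
pairing with $T_\sigma$. Hence
\[ \sum q(B_1,\dots,B_k)\; P[B_1,\dots,B_k]
= \sum_{\sigma'} (T_\sigma,T_{\sigma'})\,\sigma' . \]
The coefficient of $\sigma$ on the right is $(T_\sigma,T_\sigma)>0$. So
$P \notin J$, and Theorem \ref{thm.C} is proved. \qed

\begin{Problem} \rm
\begin{enumerate}
\item Is $I_X$ generated in degrees at most $2^{O(d)}$ for all $n$? By
Theorem \ref{thm.A}, such a bound would have the correct shape.
\item For fixed even $a$ and large $b$, must the ideal of $X_{a,b}$ have
generators of degree about $b^a$? Theorem \ref{thm.B} gives this order of
growth when $a$ and $b$ are odd, but Theorem \ref{thm.C} is weak in this
range.
\end{enumerate}
\end{Problem}

\end{document}
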